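\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newenvironment{proof}{\noindent{\bf Proof.} }{\hfill$\Box$\medskip}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\hgt}{\mathrm{ht}}
\newcommand{\supp}{\mathrm{supp}\,}

\begin{document}
\title{Entropy functions of commuting $C^1$ diffeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the functions $v\mapsto h_\mu(f^v)$ that arise from measure preserving $C^1$ actions of $\Z^2$ on closed manifolds. They are exactly the nonnegative homogeneous functions of at most linear growth. Each is realized on a fixed torus, with an ergodic measure, by two commuting $C^1$ vector fields. In particular, directional entropy of a $C^1$ action can be nowhere continuous and can vanish on any prescribed set of rational directions, and Hu's subadditivity theorem fails in class $C^1$.

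\textbf{2020 Subject Classification} Primary: 37A35. Secondary: 37C40, 37C85.

\textbf{Key words:} directional entropy, commuting diffeomorphisms, odometers, $C^1$ dynamics.
\end{abstract}

\section{Introduction}

This paper describes how entropy can vary within a group generated by two commuting $C^1$ diffeomorphisms.

Let $v\mapsto f^v$ be a $C^1$ action of $\Z^2$ on a closed manifold, preserving a probability measure $\mu$, and put $F(v)=h_\mu(f^v)$. The power rule and Ruelle's inequality \cite{Ru} give a constant $C$ such that
\begin{equation}\label{nec}
F(kv)=|k|F(v),\qquad 0\le F(v)\le C|v|\qquad (k\in\Z,\ v\in\Z^2).
\end{equation}
With more smoothness $F$ is very rigid. Hu \cite{Hu} proved that $F(v+v')\le F(v)+F(v')$ for $C^2$ actions. Brown, Rodriguez Hertz and Wang \cite{BRW} extended the underlying entropy theory to class $C^{1+\beta}$. For $C^2$ actions the entropy also depends continuously on the direction (see \cite{Zh}).

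The study of directional entropy and of its continuity goes back to Milnor \cite{Mi}; see also \cite{BL}. Park \cite{Pa} proved continuity for cellular automata. For abstract measure preserving actions, both subadditivity and continuity fail, by examples of Ornstein and Weiss and of Thouvenot (see \cite{Hu,Pa}). These examples do not decide what happens in class $C^1$. There, parts of Pesin theory fail \cite{BCS}, while others survive under additional hypotheses \cite{GTY,CMZ}. We know of no published result that settles either property for $C^1$ actions.

We show that \emph{every function satisfying (\ref{nec}) occurs} (Theorem~\ref{main}). So the values of $F$ in different rational directions are subject to no relation beyond a common bound. The invariant measure is ergodic but is not a volume, and we do not compute entropy in irrational directions.

The action is a limit of smooth skew products over nested periodic tubes, in the manner of Anosov and Katok \cite{AK}. We also use the Ma\~n\'e--Bochi exchange of stable and unstable directions by a slow rotation \cite{Bo}, horseshoes created by $C^1$-small perturbations as in \cite{Ne}, and Bennett's device of running a computation and then undoing it \cite{Be}.

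In Section~\ref{prel} we set up a hierarchy of binary labels, in which each level repeats information along one chosen slope, and we construct vector fields that read these labels. In Section~\ref{constr} we assemble them into two commuting $C^1$ vector fields. In Section~\ref{ent} we compute the entropy by counting repetitions and deduce the main theorem and its corollaries.

\section{Preliminaries}\label{prel}

Fix a function $\varphi:\mathbb{Q}\to[0,1]$. For each \emph{level} $j\ge1$ choose a rational number $s_j$, a positive integer $\theta_j$ with $s_j\theta_j\in\Z$, and a prime $P_j$, such that every $s\in\mathbb{Q}$ satisfies
\begin{gather}
s\theta_j\in\Z,\ \text{ and }\ P_j\nmid(s-s_j)\theta_j\ \text{ if } s\ne s_j,\quad\text{for all large } j,\label{sch1}\\
\textstyle\sum_{\{j:\,s_j=s\}}1/P_j=\infty.\label{sch2}
\end{gather}
To do this, enumerate $\mathbb{Q}$ and proceed in rounds. In round $R$, take a common denominator $\theta$ of the first $R$ rationals and a prime $P$ larger than $\theta$ times all their differences. Then use each of them as $s_j$ on $P$ consecutive levels. Put $P_0=1$.

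We usually omit the index $j$ and mark objects of level $j+1$ by a plus sign. The passage from $j$ to $j+1$ involves a positive integer $K=K_j$ (with $K_0=1$), a multiple $M$ of $2P^+PK$, and a scale $\rho^+$. They will be chosen in Section~\ref{constr}. For $1\le i\le M$ we write $i=\langle g,l,c\rangle$ if
$$i-1=(gP+l)K+c,\qquad 0\le l<P,\quad 0\le c<K,$$
and we regard $l$ as an element of $\Z/P$.

\begin{definition}\rm
The set $\Sigma_0$ of \emph{slots} of level $0$ has one element, which has height $0$ and is not special. Put
$$\Sigma^+=\{1,\dots,M\}\times\{0,1\}\times\Sigma,\qquad \hgt(i,e,\alpha)=\hgt(\alpha)+e2^{-j-1}.$$
The slot $(\langle g,l,c\rangle,e,\alpha)$ is \emph{special} if $g\equiv-1\pmod{P^+}$ and its height is at least $\varphi(s_{j+1})$.

Let $\hat\Sigma$ be obtained from $\Sigma$ by replacing each special slot $\alpha$ with the $P$ pairs $(\alpha,k)$, $k\in\Z/P$. A \emph{label} is a map $u:\hat\Sigma\to\{0,1\}$. Its \emph{view of type $k$} is the map $u^k$ on $\Sigma$ that equals $u(\alpha,k)$ on special slots and $u(\alpha)$ on the others.
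\end{definition}

Write $\ell=|\Sigma|$, so that $\ell^+=2M\ell$ and $|\hat\Sigma|\le2\ell$. Heights of level $j$ are equidistributed on $2^{-j}\Z\cap[0,1)$. For $i=\langle g,l,c\rangle$ and $e\in\{0,1\}$, define an injection $\iota_{i,e}:\hat\Sigma\to\Sigma^+$ by
\begin{equation}\label{iota}
\iota_{i,e}(\alpha)=(i,e,\alpha),\qquad
\iota_{i,e}(\alpha,k)=\big(\langle g,\,k-(-1)^e l s_j\theta_j,\,c\rangle,e,\alpha\big).
\end{equation}
The \emph{digits} of a label $u$ of level $j+1$, in type $k$, are the pairs of level $j$ labels
$$d_i^k(u)=(u^k\circ\iota_{i,0},\ u^k\circ\iota_{i,1}),\qquad 1\le i\le M.$$

\begin{lemma}\label{prefix}
One can enumerate $\hat\Sigma^+$ so that $d_i^k(u)$ depends only on the first $8\ell i$ bits of $u$, for all $i$ and $k$.
\end{lemma}
\begin{proof}
Enumerate in order of first use. Taking all types together, the $i$th digit uses at most $4\ell P^+$ bits if $g\equiv-1\pmod{P^+}$, and at most $4\ell$ bits otherwise. At most $i/P^+$ of the first $i$ indices are of the first kind.
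\end{proof}

We identify a label with bits $b_1,b_2,\dots$ with the number $\rho\sum b_n3^{-n}$, where $\rho_0=1$. The labels form a set $S\subset\eta\Z\cap[0,\rho/2]$, where $\eta=\rho3^{-2\ell}$. Put
$$\cG=(S\cup-S)^2,\quad T=100\ell,\quad\Lambda=e^{2T},\quad r=\rho e^{-T},\quad m=3^{8\ell},\quad\gamma_i=\frac{\rho^+}{\rho}\,m^{-i}.$$
Then $T^+=2MT$, $m\le e^{0.09T}$ and $\rho/\eta\le e^{0.03T}$. We always take $\rho^+\le r/100$.

By Lemma~\ref{prefix}, labels with different $i$th digits are at distance at least $\rho^+m^{-i}/2$. They are also at distance at least $\eta^+$. Hence there are smooth even functions $\delta_i^k:\R\to\R^2$ that equal $d_i^k(u)$ within $\eta^+/4$ of each $u\in S^+$ and satisfy
\begin{equation}\label{lip}
|\delta_i^k|\le\rho,\qquad |(\delta_i^k)'|\le C/\gamma_i .
\end{equation}
Here and below $C$ denotes an absolute constant. We set $d_{M+1}^k=0$ and $\delta^k_{M+1}=0$.

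\medskip

The fibre of our skew products is $E=(\R^2)^4$, with points $z=(p,q,x,y)$. All fibre maps that enter the action are supported in a fixed ball, which we embed in $\T^8$. The names $x$ and $y$ are interchanged from one level to the next. Thus $d\in\cG$ is represented by $\hat d=(0,0,d,0)$, and $u\in\cG^+$ by $\hat u=(0,0,0,u)$. Put
$$L^tz=(e^tp,e^{-t}q,x,y),\qquad Jz=\tfrac\pi2(q,-p,0,0),$$
and note that $L^{-T}e^JL^T=e^JL^{2T}$. Define
\begin{gather*}
\cV=\{|L^Tz|\le5r\},\qquad \bB=\{|z|\le20\rho\},\\
\bS=\{|L^T(p,q)|\le5r,\ |(x,y)|\le5\rho\}.
\end{gather*}
The \emph{cells} $\hat d+\cV$, $d\in\cG$, are disjoint and lie in $\bS$. Fix a smooth $\beta:[0,\infty)\to[0,1]$ equal to $1$ on $[0,4]$ and to $0$ on $[5,\infty)$. Consider the fields
$$\omega=\sum_{d\in\cG}\beta(|z-\hat d|/r)\,Jz,\qquad
\omega'=\beta(|(p,q)|/r)\,\beta(|(x,y)|/\rho)\,Jz.$$
Let $\kappa$ be $\beta(|z|/3\rho)$ times the generator of the quarter turn $x\mapsto(x_2,-x_1)$. The fields $L^{-T}_*\omega$ and $L^{-T}_*\omega'$ are supported in $\bS$ and are invariant under the time-one map of $\kappa$.

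Fix a smooth Lipschitz function on $\R$ that equals $n$ within $1/4$ of each integer $n$. Rescaling it and applying it to each coordinate gives a rounding map $[\,\cdot\,]_\xi$ to the lattice $\xi\Z^2$, with Lipschitz constant independent of $\xi$.

We now define a \emph{program}, that is, a finite list of fields whose time-one maps are applied in order. It depends on $\sigma\in[0,1]$ and on $\psi=(\psi_k)_{k\in\Z/P^+}$, where $\psi_k\ge0$ and $\sum\psi_k\le1$. Put $\delta_i=\sum_k\psi_k\delta_i^k$. The program starts with the \emph{writing field}
$$\beta(|z|/\rho)\Big(\sum_{i\ge2}\Lambda^{1-i}\tau_i\delta_i(y_1),\ 0,\ \tau_1\delta_1(y_1),\ 0\Big).$$
Then come $M$ steps. Step $i$ consists of the \emph{twist} $L^{-T}_*\omega$, followed by five \emph{shift fields}, namely $\beta(|z|/\rho)$ times
\begin{equation}\label{shift}
-Jz,\quad [x]_{\tau_i\eta}\,\partial_q,\quad -[q]_{\tau_i\eta}\,\partial_x,\quad
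[p]_{\tau_{i+1}\eta}\,\partial_x,\quad -[x]_{\tau_{i+1}\eta}\,\partial_p .
\end{equation}
For $\sigma=0$ we take all $\tau_i=1$, so the steps depend on neither $i$ nor $\psi$. As $\sigma$ increases to $1$ we make four successive deformations, smoothly in $\sigma$.
\begin{itemize}
\item[(a)] Replace $\omega$ linearly by $\omega'$.
\item[(b)] Put $\tau_i=\gamma_i^t$ and let $t$ go from $0$ to $1$.
\item[(c)] Replace each rounding term of mesh $\tau_i\eta$ linearly by $\tau_i\delta_i(y_1)$.
\item[(d)] Put $\tau_i=(1-t)\gamma_i$ and let $t$ go from $0$ to $1$.
\end{itemize}
At $\sigma=1$ the program does not depend on $\psi$. Let $\Psi^{\psi,\sigma}$ be the map that the program defines.

\begin{lemma}\label{program}
\begin{itemize}
\item[(i)] The fields $\omega$, $\omega'$, $\kappa$ and the shift fields have $C^1$ norm at most $C$. The writing field has $C^1$ norm at most $Cm\rho/\rho^+$. All are supported in $\bB$.
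\item[(ii)] Suppose that $\psi_k=1$ or $\sigma=1$. Let $u\in\cG^+$, $z\in\cV^+$ and $d_i=d_i^k(|u_1|)$. Before step $i$, the image of $\hat u+z$ is $z_i+L^{2T(i-1)}z$, where
$$z_i=\Big(\sum_{i'>i}\Lambda^{i-i'}\tau_{i'}d_{i'},\ \sum_{i'<i}\Lambda^{i'+1-i}\tau_{i'}d_{i'},\ \tau_id_i,\ u\Big).$$
Moreover $\Psi^{\psi,\sigma}(\hat u+z)=z_{M+1}+L^{T^+}z$. If $\sigma=0$, the image lies in $\hat d_i+\cV$ before and after the $i$th twist.
\item[(iii)] $\Psi^{\psi,1}=L^{T^+}$ on $\bS^+$.
\end{itemize}
\end{lemma}
\begin{proof}
Part (i) follows from the scaling of the cutoffs and from (\ref{lip}).

For (ii), note first that
\begin{equation}\label{dev}
|L^tz|\le5\rho^+e^{-t}\qquad(0\le t\le T^+).
\end{equation}
No field changes $y$, and $5r^+\le\eta^+/4$. So $\delta_i(y_1)=d_i$ throughout when $\psi_k=1$, while all $\tau_i$ vanish when $\sigma=1$. The writing field therefore gives the claim for $i=1$.

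Assume the claim for $i$. The point $z_i$ has $|p|\le1.1\rho/\Lambda$ and $|q|\le1.1\rho$. Hence $L^T$ sends the current point to a point with $|(p,q)|\le3r$ and $|(x,y)|\le2\rho$, where $\omega'=J$. If all $\tau_{i'}=1$, that point is also within $3r$ of $\hat d_i$, where $\omega=J$. So the twist and the first shift field together act as $L^{2T}$, and for $\sigma=0$ the point stays in the cell during the twist.

The other four shift fields act in $\{|z|\le4\rho\}$. The quantities being rounded differ from $\tau_id_i$ (twice) and from $\tau_{i+1}d_{i+1}$ (twice) by two errors. The first is a tail of one of the sums. It is at most $2m\rho/\Lambda\le\eta/8$ times the relevant $\tau$, because $\tau_{i'+1}\le\tau_{i'}\le m\tau_{i'+1}$. The second comes from $z$. By (\ref{dev}) it is at most
$$5\rho^+\Lambda^{-i}\le\gamma_{i+1}\eta/8 .$$
As long as rounding is used we have $\tau_{i+1}\ge\gamma_{i+1}$, so the roundings return exactly $\tau_id_i$ and $\tau_{i+1}d_{i+1}$. The terms substituted in (c) have the same values. Thus the four fields move $\tau_id_i$ from $x$ to $q$ and $\tau_{i+1}d_{i+1}$ from $p$ to $x$. This proves the claim for $i+1$.

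For (iii), only $\omega'$ and the first shift field remain, and both are linear along the trajectories starting in $\bS^+$.
\end{proof}

The base dynamics will use the following counter. Let $D_a$ be the closed disc of radius $a$ about $0$ in $\R^2$. For $P\ge2$ and $k\in\Z/P$ put
$$\Gamma^k=\{2\le|w|\le6,\ |\arg w-2\pi k/P|\le1/P\},\qquad\Gamma=D_3\cup\bigcup_k\Gamma^k,$$
and fix a closed disc $D^k$ in the interior of $\Gamma^k\setminus D_5$.

\begin{lemma}\label{counter}
For every even $n\ge4$ there are disjoint discs $\Delta_i$, $i\in\Z/nP$, and a smooth field $\pi(t,w)$ on $\R^2$, supported in $[1,2]\times\Gamma$, with the following properties. The $C^1$ norm of $\pi$ is bounded independently of $n$. We have $\Delta_i\subset D^k$ for $kn\le i<(k+1)n$. The flow moves $\Delta_i$ to $\Delta_{i+1}$ through maps $w\mapsto cw+w_0$ with $c>0$. The disc stays in $D^k$ unless $n\mid i+1$. The $P$ remaining motions, called \emph{transits}, do not depend on $n$, and their discs rest in $D_1$ for $1.4\le t\le1.6$.
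\end{lemma}
\begin{proof}
Let $o$ be the centre of $D^k$ and let $e$ be a short vector. Centre the discs in $D^k$ successively at
$$o+e,\ o+e/4,\ \dots,\ o+4^{1-n/2}e,\ o-4^{1-n/2}e,\ \dots,\ o-e,$$
with radii $1/100$ of the distances to $o$. First the last disc leaves $D^k$ along a fixed route to its resting place. Then the others advance. This takes a contraction about $o$ on one side, an expansion on the other, and a translation of the innermost disc through $o$. Finally the resting discs move along fixed routes to the vacated first positions.

The doubled discs remain disjoint. The first two time derivatives of each centre and radius are bounded by a fixed multiple of that radius. Cut off the affine field generating each motion in the doubled disc, and add these fields.
\end{proof}

We take the transit discs small. On $[0,3]\times D_9$ we then fix, for each $P$, the following smooth functions with values in $[0,1]$.
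\begin{itemize}
\item $\psi_k(w)$, with disjoint supports in $\{1<|w|<7\}$, equal to $1$ near $\Gamma^k$.
\item $\sigma$, equal to $1$ near $[1,2]\times D_3$, and $\sigma_0$, equal to $1$ near $\supp\sigma$. Both are supported in the interior of $[0,3]\times D_4$.
\item $\beta_0$, equal to $1$ on $\supp\sigma_0$, supported in the interior of $[0,3]\times D_5$, and constant on each transit disc at each time.
\end{itemize}

\section{The construction of the action}\label{constr}

Let $A=B=\T^3$. A \emph{system} is a pair of commuting smooth fields
$$X=X'(a)+\text{fibre part},\qquad Y=Y'(b)+\text{fibre part}$$
on $A\times B\times\T^8$, where $X'$ is a field on $A$ and $Y'$ is a field on $B$. Multiplying $X$ by a function of $a$, or $Y$ by a function of $b$, gives another system.

A \emph{tube} in $A$ or $B$ is a solid torus $(\text{circle})\times D_9$, with coordinates $(t,w)$, on which the base field is $\nu(t)\partial_t$ with $\nu>0$. A \emph{box} is a part $[0,3]\times D_9$ of a tube on which $\nu$ is constant.

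The boxes of level $j+1$ will be resting transit discs inside boxes of level $j$. So all boxes, with their coordinates, are determined in advance by the sequence $(P_j)$. We write $O_j(\cdot)$ for bounds whose constants depend only on $j$ and this sequence. Fix $\varepsilon_0\le1/10$ and $\varepsilon_{j+1}\le\varepsilon_j/2$, so small that the errors $O_j(\varepsilon_j)$ below are summable.

\begin{definition}\rm
A \emph{system of level $j$} has the following properties.
\begin{itemize}
\item[(P1)] There is a tube $\cA\subset A$ of period $N$, with two boxes, the \emph{end box} and the \emph{middle box}, of speed $\nu_A$. There is a tube $\cB\subset B$ with one box, the \emph{vertical box}, of speed $\nu_B$.
\item[(P2)] When $a$ is in a box, $X$ has no fibre part and $Y$ does not depend on $a$. When $b$ is in the vertical box, $Y$ has no fibre part and $X$ does not depend on $b$.
\item[(P3)] There are a $Y'$-invariant open set $\Omega\supset\cB$ and a smooth family $H(a,b)$ of fibre diffeomorphisms over $\cA\times\Omega$, depending on $a$ only through $t$, that carries $(X',Y')$ to $(X,Y)$. There is a smooth function $\chi$, supported in $\Omega$ and equal to $1$ on $\cB$, with $Y'\chi=0$.
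\item[(P4)] On the vertical box $H$ does not depend on $b$. There, for some $\lambda_0\in(0,1]$, we have $H=\lambda_0\,\mathrm{id}$ on $\bB$ over the end box, and $H=\lambda_0L^T$ on $\bS$ over the middle box.
\item[(P5)] There is $\Theta\ge1$ such that $\|\chi H_*\zeta\|_{C^1}\le\Theta\|\zeta\|_{C^1}$ over the end box for all fields $\zeta$ supported in $\bB$, and $\|\chi H_*L^{-T}_*\omega\|_{C^1}\le\Theta$ over the middle box. These norms involve all variables. Moreover $\Theta\nu_A\le\varepsilon_j$ and $\nu_B\le\varepsilon_j$.
\end{itemize}
\end{definition}

For level $0$, take slow constant fields along a circle factor of each torus, with $\Omega=B$ and $\chi=1$. Conjugate by $L^{\tau(a)}$, cut off in the fibre outside a large ball. Here $\tau$ depends only on $t$ in $\cA$, vanishes on the end box, and equals $T$ on the middle box.

\begin{proposition}\label{step}
Every system of level $j$ can be changed by $O_j(\varepsilon_j)$ in $C^1$ into a system of level $j+1$. The field $X$ changes only over the two boxes of $\cA$, and $Y$ only over the vertical box.
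\end{proposition}
\begin{proof}
We work in the coordinates (P3), in which $X=X'$ and $Y=Y'$. The free parameters are fixed in Step 4. To \emph{place} a fibre field $\zeta$ on an arc means to add $\nu\varrho(t)\zeta$ to $X$, where $\varrho$ is a fixed bump function of integral $1$ on that arc. Transport across the arc is then the time-one map of $\zeta$.

\emph{Step 1: the new tube in $A$.} Use Lemma~\ref{counter} with $P=2$ and $n=M$.

Over $D^0$, place the twist for $\sigma=0$ in the middle box, and place the five shift fields in the part $[0,1]$ of the end box.

Over $D^1$, place the negatives of the shift fields in reverse order, followed by $\kappa$, in the part $[2,3]$ of the end box. Also over $D^1$, place the negative of the twist in the middle box, and $-\kappa$ in the part $[0,1]$ of the end box.

Cut these fields off by $\chi(b)$ and by fixed functions of $w$ supported in $\Gamma^k\setminus D_5$. Since $Y'\chi=0$, they commute with $Y$. Next add $\nu_A\pi$ in the end box, which commutes with $Y$ by (P2). Finally multiply $X$ by $1-(1-\epsilon)\beta_0$ in the end box, for a small $\epsilon>0$.

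The moving discs sweep out an invariant solid torus $\tilde\cA$ that winds $2M$ times around $\cA$. Its core of half the radius is the tube $\cA^+$. For $1.45\le t\le1.55$, the transit from $D^1$ to $D^0$ gives the new end box, and the other transit gives the new middle box. Their speed $\nu_A^+$ is a fixed multiple of $\epsilon\nu_A$.

Over $\cB$, the $M$ passes through $D^0$ execute the program for $(\psi,\sigma)=(0,0)$. The $M$ passes through $D^1$ undo it, because the twist commutes with the time-one map of $\kappa$. We give the index $(i,0)$ to the pass that executes step $i$, and the index $(i,1)$ to the pass that undoes it.

The program for any $(\psi,\sigma)$ can be laid along $\tilde\cA$ in the same way. Its writing field is placed on the resting disc just after the new end box, and the negative of that field just before this box. Let $\Phi^{\psi,\sigma}(t)$ be the resulting transport from the new end box. It returns to the identity after one circuit, and it equals $\Psi^{\psi,\sigma}$ on the new middle box.

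\emph{Step 2: the new tube in $B$.} Use Lemma~\ref{counter} with $P^+$ and a large even $n$. From now on $\psi_k,\sigma,\sigma_0$ denote the fixed functions of Section~\ref{prel}, regarded as functions of $b$. The $\psi_k$ are defined on all of $\cB$, and $\sigma,\sigma_0$ vanish outside the vertical box. Put
$$\Gamma^*=\Big(\text{circle}\times\bigcup_kD^k\Big)\cup\big([1,2]\times\Gamma\big).$$
Choose $\chi^+$ equal to $1$ near $\Gamma^*$, independent of $t$ outside a compact part of the interior of the vertical box, and supported in the union of the interiors of the sets $\{\psi_k=1\}$ and $\{\sigma=1\}$.

Add $\nu_B\pi$ to $Y$ in the vertical box. This commutes with $X$, by (P2), (P4) and $\chi=1$. Then multiply $Y$ by $1-(1-\epsilon')\beta_0$, for a small $\epsilon'>0$. Multiply it also by a fixed function that vanishes on $\supp\partial_t\chi^+$ and equals $1$ near $\Gamma^*$ and outside the box. Now $Y'\chi^+=0$.

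As in Step 1, the moving discs give a tube $\cB^+$, and one resting transit disc gives its box. A point of $\cB^+$ has \emph{type} $k$ if it lies over $D^k$ and is not crossing the old box in a transit. The types follow one another cyclically. We slow the resting discs further, outside the new box, so that all transits take the same time and the interval $V^+$ between their starting times is a multiple of $N^+$. The extra time is bounded independently of $n$. We put
$$K^+=\theta_{j+1}V^+/N^+,$$
and let $\Omega^+$ be the interior of $\cB$.

\emph{Step 3: a conjugation.} Let $Z_\lambda$, $0<\lambda\le1$, be a smooth family of compactly supported fibre diffeomorphisms, with $Z_1=\mathrm{id}$ and $Z_\lambda=\lambda\,\mathrm{id}$ on $\bB$. Put $\lambda(b)=1-(1-\lambda_*)\sigma_0(b)$, for a small $\lambda_*>0$. Let $Z(a,b)$ be $Z_{\lambda(b)}$, cut off to the identity by a function of $w$ in the part $7<|w|<8$ of $\cA$. Nothing was added to $X$ there.

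Let $\chi'$ be a function of the transverse coordinate of $\tilde\cA$, equal to $1$ on $\cA^+$ and to $0$ near the boundary. Conjugate the system by
$$G=Z\circ\Phi^{\chi'\psi(b),\,\chi'\sigma(b)}\circ(\Phi^{0,0})^{-1},$$
where the last two factors are omitted outside $\tilde\cA\times\cB$. This is well defined because each $\Phi$ closes up.

The effect on $X$ is to replace the program along $\tilde\cA$ by the one with parameters $(\chi'\psi,\chi'\sigma)$, and to push all placed fields forward by $Z$. The field $Y$ acquires a new fibre part only where $Y'$ differentiates $\psi$, $\sigma$ or $\sigma_0$. All such points lie in $\supp\sigma_0$. Over $\cA^+\times\Omega^+$, property (P3) holds with
\begin{equation}\label{Hplus}
H^+=H\circ Z_{\lambda(b)}\circ\Phi^{\psi(b),\sigma(b)}.
\end{equation}
On the new vertical box, $\psi=0$, $\sigma=1$ and $\lambda=\lambda_*$. So (P2) holds at the new level, and (P4) follows from Lemma~\ref{program}(iii).

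\emph{Step 4: estimates.} Steps 1 and 2 change the system by $O_j(\varepsilon_j)$, by (P5) and Lemmas \ref{program}(i) and \ref{counter}. Three further estimates are needed.

(1) Consider the change of $X$ in Step 3, leaving the writing field aside. It occurs only when $b$ is in the vertical box. Return to the original fibre coordinates. By (P4), each placed field is then $\nu_A$ times fixed cutoffs times
\begin{equation}\label{zoom}
\lambda_0\lambda\,\zeta\big(z/(\lambda_0\lambda)\big),
\end{equation}
where $\pm\zeta$ is a shift field, $\kappa$, or a convex combination of $\omega$ and $\omega'$. The field (\ref{zoom}) and its derivatives in $z$ and $\lambda$ are bounded by $C$. Its remaining derivatives come from the parameters of the program, and may be large in terms of $M$. But they vanish outside $\supp\sigma$, and on $\supp\sigma$ they carry the factor $\lambda=\lambda_*$. For $\lambda_*$ small in terms of $M$, this change is therefore $O_j(\varepsilon_j)$.

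The writing field and its negative lie on a resting disc, where $\chi'$ has a fixed profile. By the same argument they contribute at most $\nu_A^+\Theta'$. Here $\Theta'$ depends on $\rho^+$ and on the system of level $j$, but not on $M$.

(2) We verify (P5) at the new level. Both new boxes lie in the old end box, where $H$ is a fixed smooth family. So it suffices to estimate before applying $H$ in (\ref{Hplus}). Over the new end box a field is only rescaled by $\lambda(b)$. Over the new middle box, for $b\in\supp\chi^+$, Lemma~\ref{program}(ii) shows that $\Psi^{\psi,\sigma}$ carries $L^{-T^+}_*\omega^+$ to
$$\sum_{u\in\cG^+}\beta\big(|z-c_u|/r^+\big)\,J(z-c_u).$$
The summands have disjoint supports in $\bB$. Each centre $c_u$ is a point $z_{M+1}$, and locally it depends on $b$ only through $\sigma$. After rescaling by $\lambda(b)$, the derivatives of the centres again carry the factor $\lambda_*$. Hence, for small $\lambda_*$, we can take $\Theta^+$ to depend only on the system of level $j$.

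(3) On $\supp\sigma_0$, the field $Y'$ is $O_j(\epsilon')$ in $C^1$, uniformly in $n$. The map $G$ depends on neither $\epsilon'$ nor $n$. So the new fibre part of $Y$ tends to $0$ in $C^1$ with $\epsilon'$.

We now fix the parameters in the following order. First take $\rho^+\le r/100$ so small that
\begin{equation}\label{rho}
12\rho^+\sup_{\cA\times\cB}\mathrm{Lip}\,H\le2^{-j-1}.
\end{equation}
Take $\epsilon$ so that $\nu_A^+\max(\Theta^+,\Theta')\le\varepsilon_{j+1}$. Take $M$ so large that the two transits occupy at most the fraction $\varepsilon_{j+1}$ of the period $N^+$. Choose $\lambda_*$ as in (1) and (2). Choose $\epsilon'$ so that $\nu_B^+$ and the change in (3) are at most $\varepsilon_{j+1}$. Finally, put
$$R_{j+1}=3(j+1)(N^++PKN),$$
and take $n$ so large that the times within $R_{j+1}$ of a transit of $\cB^+$ occupy at most the fraction $\varepsilon_{j+1}$ of its period. Both large choices are possible, since the durations of the transits are bounded independently of $M$ and of $n$, respectively.
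\end{proof}

The systems so obtained converge in $C^1$ to commuting $C^1$ vector fields on $\T^{14}$, again denoted by $X$ and $Y$. For $v\in\R^2$, let $f^v$ be the time-one map of $v_1X+v_2Y$. This is a $C^1$ action of $\R^2$.

\section{The entropy of the action}\label{ent}

Over $\cA_j\times\cB_j$, call $H_j(a,b)^{-1}z$ the \emph{level $j$ coordinate} of $(a,b,z)$. Let $\mu_J$ be the following invariant measure of the system of level $J$. The points $a$ and $b$ are independent and uniform in time on the central circles of the tubes. The level $J$ coordinate is $\hat d$, where $d$ is independent of $(a,b)$ and uniform in $S_J^2$. Let $\mu$ be a weak limit point of the $\mu_J$. It is invariant under every $f^v$.

The flow of $X'$ on $\bigcap\cA_j$ is a time change of the suspension of an odometer. It stops only at the common point of the end boxes. The same holds on $\bigcap\cB_j$, with the vertical boxes. By the choices of $M$ and $n$, the boxes of level $j$ have measure tending to $0$. So the two base marginals of $\mu$ are special flows over odometers. They are independent and ergodic, and they have zero entropy by Abramov's formula.

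The same choices give three further facts. The ratios $\ell_j/N_j$ decrease to a limit $c_0>0$. The limit flow makes $(1+o(1))/N_j$ circuits of $\cA_j$ per unit time. Finally,
\begin{equation}\label{rare}
\sum_j\mu\{b\text{ is within $Y'$-time $R_j$ of a transit of level }j\}<\infty.
\end{equation}

Call $(a,b)\in\cA_j\times\cB_j$ \emph{$j$-free} if neither point lies in a box of level $j$. At such points of the support, $a$ has a pass index and $b$ has a type at every higher level. If the level $j$ coordinate lies in $\hat d+\cV_j$ with $d_1\in S_j$, we call $d_1$ the \emph{label} of level $j$.

\begin{lemma}\label{labels}
The following hold almost everywhere.
\begin{itemize}
\item[(i)] At $j$-free points the label of level $j$ is defined. It equals $u^k\circ\iota_{i,e}$, where $u$, $k$ and $(i,e)$ are the label, the type and the pass index of level $j+1$.
\item[(ii)] Conditionally on a $j$-free base point, this label is uniform in $S_j$. It is constant along paths in an orbit that consist of $j$-free points.
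\item[(iii)] Over a $j$-free base point, the view $u^k$ determines $z$ to within $2^{-j-1}$.
\end{itemize}
\end{lemma}
\begin{proof}
At a $j$-free point we have $\lambda=1$, $\sigma=0$ and $\psi_k=1$ in (\ref{Hplus}). By Lemma~\ref{program}(ii), a level $j+1$ coordinate in a cell with label $u$ gives a level $j$ coordinate in the cell of $d_i^k(u)$ during the pass $(i,0)$. During the pass $(i,1)$ that cell is rotated by $\kappa$, which brings the second component of the digit to the first place. This is the formula in (i).

The maps $\iota_{i,e}$ are injective. Descending from level $J$, we see that the label exists and is uniform under $\mu_J$. Both properties pass to $\mu$, since $j$-freeness is relatively open and the cells are disjoint compact sets. Off the boxes of level $j$, the limit fields are those of level $j$. So the level $j$ coordinate is constant along the paths in (ii).

Finally, the view determines all the digits. By Lemma~\ref{program}(ii) and (\ref{dev}), it determines the level $j$ coordinate to within $12\rho_{j+1}$. Now apply (\ref{rho}).
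\end{proof}

Fix $s\in\mathbb{Q}$ and a large $j$, and follow a base point along the flow of $X'+sY'$. A \emph{block} of level $j$ is a maximal time interval during which $a$ is outside the end box of level $j$. It is \emph{good} if $b$ is in no transit of level $j$ during that interval. The types of all levels $\ge j$ are then constant on the block. An \emph{occurrence} is a pair consisting of a good block of level $j$ and a slot in $\Sigma_j$.

An occurrence has a \emph{source} at each level $J\ge j$, consisting of a block of level $J$ and an element of $\hat\Sigma_J$. At level $j$, take the given block and slot, attaching the current type if the slot is special. To go up a level, take the enclosing block, apply $\iota_{i,e}$ for the current pass, and again attach the current type if the resulting slot is special. Two occurrences are \emph{equivalent} if their sources agree at some level, and hence at all higher levels.

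\begin{lemma}\label{count}
Let $W_j(t)$ be the expected number of equivalence classes of occurrences in $[0,t]$. Then
$$\lim_{j\to\infty}\ \limsup_{t\to\infty}\ \big|W_j(t)/t-c_0\varphi(s)\big|=0 .$$
\end{lemma}
\begin{proof}
By (\ref{rare}), the expected number of occurrences per unit time tends to $c_0$ as $j\to\infty$. Call an occurrence \emph{high} if its slot has height at least $\varphi(s)$, and \emph{low} if the height is at most $\varphi(s)-2^{-j}$. Their proportions tend to $1-\varphi(s)$ and $\varphi(s)$. The sources of a high occurrence have height at least $\varphi(s)$, and those of a low one have height less than $\varphi(s)$.

We shall use the following observation at a level $J\ge j$. Compare the level $J$ blocks with pass indices $(\langle g,l,c\rangle,e)$ and $(\langle g,l',c\rangle,e)$ in one block of level $J+1$. They are translates of each other by the time
$$(-1)^e(l'-l)K_JN_J=(-1)^e(l'-l)\theta_JV_J .$$
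Suppose that no transit of level $J+1$ intervenes. By (\ref{sch1}), $b$ advances during this time by an integer multiple of $V_J$. If it starts outside the transits of level $J$, it returns to the same position along $\cB_{J-1}$, so all types of lower level recur. Its type of level $J$ changes from $k$ to $k'=k+(-1)^e(l'-l)s\theta_J$. Therefore
\begin{equation}\label{key}
\big(k'-(-1)^el's_J\theta_J\big)-\big(k-(-1)^els_J\theta_J\big)=(-1)^e(l'-l)(s-s_J)\theta_J
\end{equation}
in $\Z/P_J$.

\emph{Low occurrences.} Call an occurrence \emph{regular} if, at the start of its block and for all $J\ge j$, the point $b$ is more than $R_J$ away in time from the transits of level $J$. By (\ref{rare}), the proportion of irregular occurrences tends to $0$ as $j\to\infty$. We claim that a regular low occurrence is equivalent to no other occurrence.

Otherwise there is $J\ge j$ such that the two sources differ at level $J$ and agree at level $J+1$. By (\ref{iota}), the sources at level $J$ involve the same special slot $\alpha$. They lie in two blocks as above with $l\ne l'$, and their types make the left side of (\ref{key}) vanish. Their times differ from exact translates by at most $N_J$. By regularity this does not affect the type, and no transit of level $J+1$ intervenes. So (\ref{key}) applies, and (\ref{sch1}) gives $s=s_J$. Since $\alpha$ is special, its height is at least $\varphi(s)$. This is a contradiction.

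\emph{High occurrences.} Let $J>j$ and $s_J=s$. The level $J$ slot of a high occurrence is special exactly when its level $J$ pass index satisfies $g\equiv-1\pmod{P_J}$, because (\ref{iota}) preserves $g$. The pass indices at different levels are independent and uniform. By (\ref{sch2}) and the Borel--Cantelli lemma, almost surely the slot is special for infinitely many such $J$. By (\ref{rare}), for all but finitely many of them no transit of level $J+1$ is within time $R_{J+1}$.

For each remaining $J$, translate the occurrence to a block with $l'\ne l$. The translate is again an occurrence, with the same slot of level $J$. By (\ref{key}) and (\ref{iota}), it has the same source at level $J+1$. So almost every high occurrence belongs to an infinite class.

The number of classes in $[0,t]$ is the sum, over the occurrences there, of the reciprocal of the number of equivalent occurrences in $[0,t]$. By stationarity, the high occurrences contribute $o(t)$ to $W_j(t)$. The two conclusions together prove the lemma.
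\end{proof}

\begin{proposition}\label{slope}
For every $\varphi:\mathbb{Q}\to[0,1]$ and $c>0$, there are two commuting $C^1$ vector fields on $\T^{14}$ and an invariant probability measure $\mu$, ergodic for the $\R^2$ action, such that for $v\in\Z^2$
$$h_\mu(f^v)=\begin{cases}c\,|v_1|\,\varphi(v_2/v_1),&v_1\ne0,\\0,&v_1=0.\end{cases}$$
\end{proposition}
\begin{proof}
Since the base has zero entropy, the Abramov--Rokhlin formula allows us to condition on it. Let $v_1>0$ and $s=v_2/v_1$. Let $\cQ_j$ be the finite partition that records the current view of level $j$ at the $j$-free points whose current block is good. The remaining points form one further atom.

By Lemma~\ref{labels}(iii), $\cQ_j$ and the base point determine $z$ to within $2^{-j}$, outside a set whose measure tends to $0$. Thus $H_\mu(\mathcal{P}\mid\cQ_j,\text{base})\to0$ for every finite partition $\mathcal{P}$, and
\begin{equation}\label{gen}
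h_\mu(f^v)=\lim_j h_\mu(f^v,\cQ_j\mid\text{base}).
\end{equation}

Almost every bounded orbit segment is $J$-free for large $J$, since the nested boxes shrink to stationary points. By Lemma~\ref{labels}, one uniformly distributed label of level $J$ then determines all views along the segment. The bit of each occurrence is the bit of this label at its source. For large $j$, the iterates of $f^v$ sample every good block. So, up to a bounded error from the ends, the conditional entropy of $n$ iterates of $\cQ_j$ is $W_j(nv_1)\log2$. By Lemma~\ref{count} and (\ref{gen}),
$$h_\mu(f^v)=(c_0\log2)\,v_1\varphi(s).$$
The case $v_1<0$ follows by inversion.

For $v=(0,1)$, let $\cQ_j$ record the view at the $(j-1)$-free points, so that (\ref{gen}) still holds. For any $J>j$, this partition is determined by the base point and the label of level $J$. Along the flow of $Y$, that label can change only when $b$ crosses the vertical box of level $J$. Hence the conditional entropy is at most $(2\ell_J\log2)/V_J$, which tends to $0$ because $V_J\ge JN_J$.

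The base measure is ergodic for $\R^2$, so almost every ergodic component of $\mu$ projects onto it. The upper bounds just proved only count possible views, so they hold for these components too. The entropy of $\mu$ is the average of the entropies of its components. Hence almost every component has the stated entropies for all $v\in\Z^2$. Choose one of them, and multiply both fields by $c/(c_0\log2)$.
\end{proof}

\begin{theorem}\label{main}
For a function $F:\Z^2\to[0,\infty)$, the following are equivalent.
\begin{itemize}
\item[(i)] $F(kv)=|k|F(v)$ for all $k\in\Z$ and $v\in\Z^2$, and $\sup_{v\ne0}F(v)/|v|<\infty$.
\item[(ii)] $F(v)=h_\mu(f^v)$ for a $C^1$ action of $\Z^2$ on a closed manifold and an invariant probability measure $\mu$.
\item[(iii)] The same holds on $\T^{28}$, with $\mu$ ergodic and with generators that are the time-one maps of two commuting $C^1$ vector fields.
\end{itemize}
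\end{theorem}
\begin{proof}
Clearly (iii) implies (ii), and (ii) implies (i) by (\ref{nec}).

Assume (i). Write $F=F_1+F_2$, where $F_1$ equals $F$ on $\{|v_2|\le|v_1|\}$ and vanishes elsewhere. For some $c$ we have $F_1(v)\le c|v_1|$ and $F_2(v)\le c|v_2|$. Proposition~\ref{slope} realizes $F_1$ and, after interchanging the generators, $F_2$. The product action has entropy function $F$ with respect to the product measure.

Almost every $\R^2$-ergodic component of the product measure is a joining of the two factors. Its entropy function is therefore at most $F$, and by averaging it equals $F$. Fix such a component. The entropy functions of its $\Z^2$-ergodic components are invariant under the $\R^2$ action. They are thus almost surely constant, and equal to $F$.
\end{proof}

\begin{corollary}
There is a $C^1$ action of $\Z^2$ on a torus, with an ergodic invariant measure, whose directional entropy is discontinuous in every direction. Moreover, every set of rational directions is the set of rational directions of zero entropy for some ergodic $C^1$ action.
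\end{corollary}
\begin{proof}
Given a set of rational directions, let $F(v)=0$ in those directions and $F(v)=|v|$ in the others. In a rational direction, the directional entropy is $F(v)/|v|$. For the first statement, choose a set that is dense and has dense complement among the rational directions.
\end{proof}

\begin{corollary}
There are commuting $C^1$ diffeomorphisms $f,g$ of $\T^{14}$ and a jointly invariant probability measure $\mu$ such that $h_\mu(fg)>0$, while $h_\mu(f^ag^b)=0$ whenever $a\ne b$. In particular, $h_\mu(fg)>h_\mu(f)+h_\mu(g)$.
\end{corollary}
\begin{proof}
In Proposition~\ref{slope}, take $\varphi$ to be the indicator function of $\{1\}$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AK} D. V. Anosov and A. B. Katok, New examples in smooth ergodic theory. Ergodic diffeomorphisms, Trans. Moscow Math. Soc. 23 (1970).
\bibitem{Be} C. H. Bennett, Logical reversibility of computation, IBM J. Res. Develop. 17 (1973).
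\bibitem{Bo} J. Bochi, Genericity of zero Lyapunov exponents, Ergodic Theory Dynam. Systems 22 (2002).
\bibitem{BCS} C. Bonatti, S. Crovisier and K. Shinohara, The $C^{1+\alpha}$ hypothesis in Pesin theory revisited, arXiv:1306.6391.
\bibitem{BL} M. Boyle and D. Lind, Expansive subdynamics, Trans. Amer. Math. Soc. 349 (1997).
\bibitem{BRW} A. Brown, F. Rodriguez Hertz and Z. Wang, Smooth ergodic theory of $\Z^d$-actions, arXiv:1610.09997.
\bibitem{CMZ} Y. Cao, Z. Mi and R. Zou, Stable manifolds, horseshoes and Lyapunov exponents for $C^1$ diffeomorphisms without domination, arXiv:2512.01269.
\bibitem{GTY} S. Gan, Y. Tong and J. Yang, Ledrappier--Young entropy formula for $C^1$ diffeomorphisms with dominated splitting, Part 1, arXiv:2509.16981.
\bibitem{Hu} H. Hu, Some ergodic properties of commuting diffeomorphisms, Ergodic Theory Dynam. Systems 13 (1993).
\bibitem{Mi} J. Milnor, On the entropy geometry of cellular automata, Complex Systems 2 (1988).
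\bibitem{Ne} S. Newhouse, Topological entropy and Hausdorff dimension for area preserving diffeomorphisms of surfaces, Ast\'erisque 51 (1978).
\bibitem{Pa} K. K. Park, On directional entropy functions, Israel J. Math. 113 (1999).
\bibitem{Ru} D. Ruelle, An inequality for the entropy of differentiable maps, Bol. Soc. Brasil. Mat. 9 (1978).
\bibitem{Zh} Y. Zhu, A note on two types of Lyapunov exponents and entropies for $\Z^k$-actions, arXiv:1706.05453.
\end{thebibliography}

\end{document}
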